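\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\pib}{\overline{\pi}}
\newcommand{\fq}{{\BF_q}}
\newcommand{\Mt}{\widetilde{M}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\pf}{pf}

\begin{document}

\title[Polarization types in isogeny classes]
      {Polarization types in isogeny classes\\
       of abelian surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


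\begin{abstract}
For every positive integer $d$ and every finite field, we determine from the
Weil polynomial whether an isogeny class of abelian surfaces contains a surface
with a polarization of type $(1,d)$. The case $d=1$ is a theorem of Howe,
Maisner, Nart, and Ritzenthaler. We also give a criterion for type
$(1,\dots,1,d)$ in higher dimension, which applies in particular to every
simple odd-dimensional isogeny class over a prime field.
\end{abstract}

\maketitle

\section{Introduction}

A polarization of a $g$-dimensional abelian variety over a finite field has a
\emph{type} $(d_1,\dots,d_g)$, which records the elementary divisors of the
alternating forms it induces on the Tate modules and on the Dieudonn\'e module.
On a surface, a polarization has type $(1,d)$ when it has degree $d^2$ and is
not divisible by an integer greater than~$1$, and every polarization is a
multiple of one of these. We say that an isogeny class \emph{admits} a type if
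one of its members has a polarization of that type over the base field. Howe,
Maisner, Nart, and Ritzenthaler~\cite{HMNR} found the isogeny classes of
surfaces that admit type $(1,1)$. In this paper we solve the same problem for
all types, including those of inseparable polarizations.

Let $q$ be a power of a prime $p$. As in~\cite{HMNR}, we write $\calA_{(a,b)}$
for the isogeny class of abelian surfaces over $\fq$ with Weil polynomial
$$f=x^4+ax^3+bx^2+aqx+q^2.$$
We set $\Delta=a^2-4b+8q$.

Two families of isogeny classes behave differently from the rest. Suppose $f$
is irreducible. We call $\calA_{(a,b)}$ \emph{$3$-special} if
$(a,b)=(t,t^2-q)$ for an integer $t$, and every prime divisor $\ell\ne3$ of $b$
satisfies $\ell\equiv1\bmod 3$. We call it \emph{$4$-special} if
$(a,b)=(0,t^2-2q)$ for an integer $t$, and every odd prime divisor $\ell$ of
$t$ satisfies $\ell\equiv1\bmod4$ or $(\frac q\ell)=-1$. Given an $r$-special
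class $\calA$ and a positive integer $d$, let $\ell_0$ be the prime that
divides $r$, let $D$ be the discriminant of the field $\BQ(\sqrt{t^2-4q})$,
and put
\begin{equation}
\label{E:invariants}
\kappa=\Bigl(\frac{D}{\ell_0}\Bigr),\qquad n=v_{\ell_0}(t^2-4q),\qquad
d=\ell_0^{\,e}d'\text{ with }\ell_0\nmid d',
\end{equation}
where $\kappa$ is a Kronecker symbol. We say that $(\calA,d)$ is
\emph{obstructed} if $\calA$ is $r$-special for $r=3$ or $r=4$ and the
conditions in some row of Table~\ref{Table:Obstructed} hold.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Isogeny class & Condition on $d$ if $r=3$ & Condition on $d$ if $r=4$\\
\hline\hline
$\kappa=1$ & $d'\equiv2\bmod3$ & $d'\equiv3\bmod4$\\
\hline
$\kappa=-1$, $n=0$ & $d'\equiv(-1)^e\bmod3$ & $d'\equiv(-1)^{e+1}\bmod4$\\
\hline
$\kappa=-1$, $n>0$ & $e=n+1$, $d'\equiv1\bmod3$ & $e=n+1$, $d'\equiv1\bmod4$\\
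\hline
\end{tabular}
\end{center}
\vspace{1ex}
\caption{The obstructed values of $d$ for an $r$-special isogeny class.
There are none when $\kappa=0$.}
\label{Table:Obstructed}
\end{table}

\begin{theorem}
\label{T:Main}
Let $\calA=\calA_{(a,b)}$ be an isogeny class of abelian surfaces over $\fq$
whose Weil polynomial $f$ is irreducible, and let $d$ be a positive integer.
Then $\calA$ admits type $(1,d)$ if and only if all of the following
hold{\/\rm:}
\begin{itemize}
\item[{\rm (a)}] $\Delta$ is a square modulo $4d$.
\item[{\rm (b)}] If $\ell$ is a prime that is inert in $\BQ(\sqrt\Delta)$ and
$v_\ell(d)$ is odd, then $f$ has a root modulo $\ell$.
\item[{\rm (c)}] If $\calA$ is supersingular, $p^2\mid d$, and $p$ does not
split in $\BQ(\sqrt\Delta)$, then $q$ is a square, $(a,b)=(0,-q)$, and either
$p=2$ and $d\equiv12\bmod16$, or $p=3$ and $d\equiv9\bmod27$.
\item[{\rm (d)}] The pair $(\calA,d)$ is not obstructed.
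\end{itemize}
\end{theorem}

When $d=1$ the first three conditions are vacuous, and the only entry of the
table that can apply is the one with $r=3$, $\kappa=-1$, and $n=0$. For a
$3$-special class this entry says that $b\equiv2\bmod3$, that is, that $b$ is
negative and prime to~$3$. Thus we recover~\cite[Thm.~1]{HMNR}. The remaining
isogeny classes of surfaces are covered by our second result.

\begin{theorem}
\label{T:Reducible}
Let $\calA$ be an isogeny class of abelian surfaces over $\fq$ whose Weil
polynomial $f$ is reducible. If $\calA$ is not simple, it admits every type.
If $\calA$ is simple and $f=(x^2-q)^2$, it admits type $(1,d)$ if and only if
$p$ is a square modulo~$d$. In all other cases, it admits type $(1,d)$ if and
only if $p^2\nmid d$.
\end{theorem}

Besides~\cite{HMNR}, which builds on~\cite{TAMS,mn}, the closest earlier work
is that of Howe~\cite{JAG}, who describes the Jordan--H\"older factors of the
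kernels of polarizations in terms of an obstruction element. When $d$ is
squarefree every polarization of degree $d^2$ has type $(1,d)$, so Howe's
theory reduces our question to a computation with this element. Berardini,
Giangreco Maidana, and Marseglia~\cite{BGM} use this approach for $d=2$ and the
simple classes that contain no Jacobian, and the phenomenon behind
condition~(b) appears in Rybakov's study of exceptional primes~\cite{Rybakov}.
There are also algorithms that list the polarizations of a given degree in a
given ordinary class with squarefree Weil polynomial~\cite{Marseglia}.
Condition~(a) is the counterpart of the classical restriction on the
discriminants of Humbert surfaces (see~\cite[Ch.~IX]{vdG}).

Jordan--H\"older factors do not distinguish type $(1,\ell^2)$ from type
$(\ell,\ell)$, and for general $d$ there are obstructions that they do not
detect. For example, the class $\calA_{(4,3)}$ over $\BF_{13}$ admits type
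$(1,d)$ for $d=1$, $3$, $9$, and $54$. It therefore has polarizations of degree
$27^2$, and no single prime rules out type $(1,27)$. Nevertheless, that type is
excluded by the last row of Table~\ref{Table:Obstructed}.

Our method also gives a result in every dimension. Write a Weil polynomial of
degree $2g$ as $f=x^gh(x+q/x)$, and put $\delta=h(2\sqrt q)\,h(-2\sqrt q)$. For
$s\in\BZ_\ell$, let $h_s$ be the largest monic factor of $h$ in $\BZ_\ell[x]$
that is congruent to a power of $x-s$ modulo~$\ell$.

\begin{theorem}
\label{T:Higher}
Let $\calA$ be an isogeny class of dimension $g\ge2$ over $\fq$ whose Weil
polynomial is irreducible, and suppose $\delta$ is not a square. Let $d$ be a
positive integer, and assume that $p\nmid d$, or that $q=p$, or that $\calA$ is
ordinary. Then $\calA$ admits type $(1,\dots,1,d)$ if and only if for every
prime $\ell\mid d$ there is an $s\in\BZ_\ell$ such that
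$j=v_\ell(h(s))-v_\ell(d)$ is finite and nonnegative, and such that either
\begin{itemize}
\item[{\rm (a)}] $x^2-sx+q$ has a root modulo $\ell$, or
\item[{\rm (b)}] there is a $y\in\BZ_\ell[x]$ with $v_\ell(y(s))=j$ for which
$v_\ell(\Res(h_s,y))$ is finite and has the same parity as $j$.
\end{itemize}
\end{theorem}

Condition (b) holds with $y=\ell^j$ whenever $j$ is even or $\deg h_s$ is odd.
If $g$ is odd then $\delta<0$, so Theorem~\ref{T:Higher} applies to every $d$
and every simple odd-dimensional class over a prime field; such a class has
irreducible Weil polynomial by~\cite[Thm.~6.1]{waterhouse}. For $g>2$ we do not
obtain an explicit criterion for the other types, or for the classes in which
$\delta$ is a square.

In Section~\ref{S:Signs} we reduce our problem to the computation of a set of
signs at each prime. For surfaces, we compute these sets away from $p$ in
Section~\ref{S:Tate} and at $p$ in Section~\ref{S:Dieudonne}. In
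Section~\ref{S:Twists} we evaluate the product of the signs with the help of an
explicit polarization, an idea taken from~\cite{HMNR}, and we prove
Theorem~\ref{T:Main}. Theorems~\ref{T:Reducible} and~\ref{T:Higher} are proved
in Sections~\ref{S:Reducible} and~\ref{S:Higher}.

\begin{notation}
Varieties and morphisms are defined over $\fq$. The letter $\ell$ denotes a
prime, possibly $p$, and $v_\ell$ is its valuation. We write $\Res$ for the
resultant, $W$ for the ring of Witt vectors of $\fq$, and $K_\ell$ for
$K\otimes\BQ_\ell$ when $K$ is a number field. The dual of a lattice $\Lambda$
with respect to a given form is $\Lambda^\vee$. For two lattices in the same
space, the \emph{relative length} $\len(\Lambda',\Lambda)$ is the length of
$\Lambda'/(\Lambda\cap\Lambda')$ minus that of $\Lambda/(\Lambda\cap\Lambda')$.
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
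\section{Polarizations and local signs}
\label{S:Signs}

In this section we give a version of the Artin symbol criterion
of~\cite{JAG} and~\cite[Thm.~6]{HMNR} that keeps track of types.

Let $\calA$ be a simple isogeny class of dimension $g$, and fix a variety
$A_0\in\calA$ and a polarization $\lambda_0$ of $A_0$. Let $\pi$ be the
Frobenius endomorphism, and put $\pib=q/\pi$, $\beta=\pi+\pib$, $K=\BQ(\pi)$,
and $K^+=\BQ(\beta)$. For $\ell\ne p$ let $T_\ell$ be the Tate module of $A_0$,
let $T_p$ be the covariant Dieudonn\'e module, and put
$U_\ell=T_\ell\otimes\BQ$. A \emph{stable lattice} in $U_\ell$ is a
$\BZ_\ell$-lattice preserved by $\pi$ and $\pib$ if $\ell\ne p$, and a
$W$-lattice preserved by the semilinear operators $F$ and $V$ if $\ell=p$.
Varieties with a quasi-isogeny to $A_0$ correspond to families of stable
lattices $\Lambda_\ell$ with $\Lambda_\ell=T_\ell$ for almost all~$\ell$. The
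polarization $\lambda_0$ gives an alternating form $\langle\ ,\ \rangle$ on
each $U_\ell$, for which $\pib$ is the adjoint of $\pi$.

We will use the following observation several times.

\begin{lemma}
\label{L:Scalar}
Let $\Lambda$ be a $\BZ_\ell$-lattice with an alternating form of type
$(1,\dots,1,\ell^e)$. Then every self-adjoint endomorphism $\xi$ of $\Lambda$
acts on $\Lambda^\vee/\Lambda$ as a scalar. In particular, the minimal
polynomial of $\xi$ has a root modulo $\ell^e$.
\end{lemma}

\begin{proof}
The group $\Lambda^\vee/\Lambda\cong(\BZ/\ell^e)^2$ carries a perfect
alternating pairing, and $\langle\xi u,u\rangle=0$ for all $u\in\Lambda^\vee$.
Hence $\xi$ preserves every cyclic subgroup of order $\ell^e$.
\end{proof}

For the rest of the section we assume that the Weil polynomial is irreducible.
Then $K=\End(A_0)\otimes\BQ$ is a CM-field, and $h$ is the minimal polynomial
of $\beta$. Let $N$ denote the norm from $K^+$ to $\BQ$, or from $K^+_\ell$ to
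$\BQ_\ell$; we have $\delta=N((\pi-\pib)^2)$. Every polarization of a variety
in $\calA$ has the form $\lambda_0\alpha$ with $\alpha\in K^+$ totally
positive. Conversely, such a $\lambda_0\alpha$ is a polarization of the variety
given by $(\Lambda_\ell)$ exactly when the form $\langle\alpha u,u'\rangle$ is
integral on every $\Lambda_\ell$.

Given $\alpha\in(K_\ell^+)^\times$ and a stable lattice
$\Lambda\subset U_\ell$, the \emph{type} of $(\alpha,\Lambda)$ is the type of
the form $\langle\alpha u,u'\rangle$ on $\Lambda$. Let $\pf(\alpha,\Lambda)$ be
the valuation of the Pfaffian of this form. Then
\begin{equation}
\label{E:Pfaffian}
\pf(\alpha,\Lambda)=\pf(1,\Lambda')+v_\ell(N\alpha)+\len(\Lambda',\Lambda).
\end{equation}
Let $\chi_\ell\colon(K_\ell^+)^\times\to\{\pm1\}$ be the product of the local
characters of $K/K^+$ at the primes over $\ell$, and define
$$S_\ell(e)=\{\chi_\ell(\alpha):\text{$(\alpha,\Lambda)$ has type
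$(1,\dots,1,\ell^e)$ for some stable $\Lambda$}\}.$$

\begin{lemma}
\label{L:Global}
The class $\calA$ admits type $(1,\dots,1,d)$ if and only if there are signs
$\varepsilon_\ell\in S_\ell(v_\ell(d))$, almost all equal to $1$, whose product
is $1$.
\end{lemma}

\begin{proof}
Necessity is the reciprocity law for a totally positive $\alpha$. For
sufficiency, choose pairs $(\alpha_\ell,\Lambda_\ell)$ that realize the given
signs, taking $(1,T_\ell)$ for almost all $\ell$. The id\`ele with finite
components $\alpha_\ell$ and infinite components $1$ has trivial Artin symbol.
By class field theory there is a totally positive $\alpha\in K^+$ such that
$\alpha=\alpha_\ell z_\ell\overline{z}_\ell$ with $z_\ell\in K_\ell^\times$ for
all $\ell$. The pair $(\alpha,z_\ell^{-1}\Lambda_\ell)$ has the same type as
$(\alpha_\ell,\Lambda_\ell)$. For almost all $\ell$ we may use $T_\ell$ in place
of $z_\ell^{-1}\Lambda_\ell$, and we obtain a variety on which
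$\lambda_0\alpha$ has the desired type.
\end{proof}

\begin{lemma}
\label{L:Nonsquare}
Suppose $\delta$ is not a square. Then $K/K^+$ is ramified at a finite prime,
and $\calA$ admits type $(1,\dots,1,d)$ if and only if every
$S_\ell(v_\ell(d))$ is nonempty.
\end{lemma}

\begin{proof}
For $c\in\BQ_\ell^\times$, the value $\chi_\ell(c)$ is the Hilbert symbol
$(c,\delta)_\ell$. If $\ell$ ramifies in $\BQ(\sqrt\delta)$, it follows that
$\chi_\ell$ is nontrivial on $\BZ_\ell^\times$. Multiplying $\alpha$ by an
element of $\BZ_\ell^\times$ does not change any type, so for this $\ell$ each
nonempty $S_\ell(e)$ is $\{\pm1\}$.
\end{proof}

Surfaces for which $\delta$ is a square are quite restricted. The next lemma is
well known; compare~\cite[\S12]{TAMS} and~\cite[Thm.~2.15]{mn}.

\begin{lemma}
\label{L:Biquadratic}
Suppose $g=2$ and $\delta$ is a square. Then $K$ is biquadratic, $\calA$ is
ordinary or supersingular, and $\sigma\pi=\zeta\pi$ for some
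$\sigma\in\Gal(K/\BQ)$ and some root of unity $\zeta$ of order $2$, $3$, $4$,
or $6$. In these four cases we have, respectively,
$$a=0,\qquad a^2=b+q,\qquad a^2=2b,\qquad a^2=3b-3q.$$
\end{lemma}

\begin{proof}
The field $K$ is obtained from $K^+$ by adjoining the square root of an element
of square norm, so it is biquadratic. If the $p$-rank were $1$, then $K$ would
have a prime of local degree $1$ over $p$, so $p$ would split completely, and
$\End(A_0)\otimes\BQ$ would have invariant $1/2$ at a prime of slope $1/2$.
This is impossible. In the other two cases some $\sigma$, different from the
identity and from complex conjugation, fixes the ideal $(\pi)$. This is clear
for supersingular classes, and for ordinary ones it holds because each CM-type
of $K$ is a coset of a subgroup of order~$2$. The unit $\zeta=\sigma\pi/\pi$
has all its absolute values equal to $1$, so it is a root of unity, and
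$\zeta\neq1$. Since $\sigma\zeta=\overline\zeta$, it lies in a quadratic field.
Finally, with $c=\zeta+\overline\zeta$ we have
$\beta^2+(\sigma\beta)^2-c\beta\,\sigma\beta=q(4-c^2)$, that is,
$a^2-(2+c)(b-2q)=q(4-c^2)$.
\end{proof}

When $K$ is biquadratic, $K/K^+$ is ramified over $\ell$ if and only if $\ell$
ramifies in both imaginary quadratic subfields of $K$, and $\chi_\ell$ is
trivial if and only if $\ell$ splits in at least one of them. Both statements
follow by asking whether complex conjugation lies in the inertia group or the
decomposition group.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lattices in Tate modules}
\label{S:Tate}

Throughout this section $g=2$, the polynomial $f$ is irreducible, and
$\ell\ne p$. We have $h=x^2+ax+b-2q$, with discriminant $\Delta$. The words
\emph{split}, \emph{inert}, and \emph{ramified}, applied to $\ell$, refer to
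$K^+=\BQ(\sqrt\Delta)$.

Let $\calO_0$ be the maximal order of $K^+_\ell$, let
$\calO_j=\BZ_\ell+\ell^j\calO_0$, and define $k$ by $\BZ_\ell[\beta]=\calO_k$.
Since $h(s)=N(s-\beta)$, the polynomial $h$ has a root modulo $\ell^e$ if and
only if $\ell$ is split, or $\ell$ is inert and $e\le2k$, or $\ell$ is ramified
and $e\le2k+1$.

Let $\tau\colon K_\ell^+\to\BQ_\ell$ be a linear map with $\tau(1)=0$ and
$\tau(\calO_0)=\BZ_\ell$. Then $\calO_j$ is self-dual for the form
$\ell^{-j}\tau(zz')$. There is a unique $K_\ell^+$-bilinear alternating form
$[\ ,\ ]$ on $U_\ell$ with $\langle u,u'\rangle=\tau([u,u'])$. Choose a
generator $u_0$ of $U_\ell$ over $K_\ell$ and put $\gamma=[u_0,\pi u_0]$. A
different generator multiplies $\gamma$ by a norm from $K_\ell^\times$.

We use two constructions. In both, $z$ is an element of $\calO_j$ with
$z\notin\ell\calO_j$ and $Nz\ne0$, and $\alpha=\ell^{-j}z/\gamma$.

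\begin{itemize}
\item[(I)] For $0\le j\le k$, let $\Lambda=\calO_ju_0+\calO_j\pi u_0$. This
lattice is stable. Its two summands are isotropic, and the pairing between them
has cyclic cokernel $\calO_j/z\calO_j$. So $(\alpha,\Lambda)$ has type
$(1,\ell^e)$ with $e=v_\ell(Nz)$.
\item[(II)] Suppose $0\le j<k$ and $c\in\BZ$ is a root of $f$ modulo $\ell$.
Let $\Lambda=\calO_{j+1}u_0+\calO_j(\pi-c)u_0$. There is an integer $s$ with
$\beta-s\in\ell\calO_j$, and $f\equiv(x^2-sx+q)^2\bmod\ell$, so
$c^2-\beta c+q\in\ell\calO_j$. The relation
$$(\pi-c)^2=(\beta-2c)(\pi-c)-(c^2-\beta c+q)$$
then shows that $\Lambda$ is stable. The cokernel is now the cyclic group
$\calO_j/z\calO_{j+1}$, so $(\alpha,\Lambda)$ has type $(1,\ell^e)$ with
$e=v_\ell(Nz)+1$.
\end{itemize}

\begin{lemma}
\label{L:Existence}
The set $S_\ell(e)$ is nonempty if and only if $h$ has a root modulo $\ell^e$
and, in case $\ell$ is inert and $e$ is odd, $f$ has a root modulo $\ell$. If
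it is nonempty and $K/K^+$ is ramified over $\ell$, then it equals $\{\pm1\}$.
\end{lemma}

\begin{proof}
The first condition is necessary by Lemma~\ref{L:Scalar}. Suppose it holds,
that $\ell$ is inert, that $e$ is odd, and that $f$ has no root modulo $\ell$.
Then $k\ge1$, so $f$ is the square of an irreducible quadratic modulo $\ell$,
and any two stable lattices have even relative length. Also $v_\ell(N\alpha)$
is always even. By~\eqref{E:Pfaffian} the parity of $\pf(\alpha,\Lambda)$ is
constant, and (I) with $j=0$ and $z=1$ shows that it is even. Thus $S_\ell(e)$
is empty.

Conversely, if both conditions hold, the following choices give type
$(1,\ell^e)$.
\begin{itemize}
\item If $e=0$, use (I) with $j=0$ and any unit $z$. If $\ell$ is split, use
(I) with $j=0$ and any unit multiple $z$ of $(1,\ell^e)\in\calO_0=\BZ_\ell^2$.
\item If $\ell$ is inert and $e=2j>0$ or $e=2j+1$, use (I) or (II)
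respectively, with $z=\ell^j\theta$ for any
$\theta\in\calO_0^\times\setminus\calO_1^\times$.
\item If $\ell$ is ramified, let $\varpi$ be any uniformizer of $\calO_0$. For
$e=2j+1$ use (I) with $z=\ell^j\varpi$, and for $e=2j>0$ use (I) with
$z=\ell^j(1+\varpi)$.
\end{itemize}

Now suppose that $\chi_\ell$ is nontrivial on $\calO_0^\times$. In the first
case we clearly obtain both signs. In the second case $\calO_1^\times$ has
index $\ell+1>2$ in $\calO_0^\times$, so $\chi_\ell$ is not constant on its
complement. In the third case we obtain both signs for odd $e$ by varying
$\varpi$. For even $e$, note that $K_\ell$ is totally ramified, so that $f$ has
a root modulo $\ell$. We may therefore write $e=2j+2$, use (II) with
$z=\ell^j\varpi$, and again vary $\varpi$.
\end{proof}

Call $e$ \emph{extremal} at $\ell$ if $\ell$ is ramified, $k\ge1$, and
$e=2k+1$.

\begin{lemma}
\label{L:Unramified}
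Suppose that $K$ is biquadratic, that $K/K^+$ is unramified over $\ell$, that
$\chi_\ell$ is nontrivial, and that $S_\ell(e)$ is nonempty. If
$\ell\nmid\delta$ or if $e$ is extremal, then
$S_\ell(e)=\{(-1)^e\chi_\ell(\gamma)\}$. Otherwise $S_\ell(e)=\{\pm1\}$.
\end{lemma}

\begin{proof}
The primes of $K^+$ over $\ell$ are inert in $K$, and $\ell$ is split or
ramified because $\Gal(K/\BQ)$ is not cyclic. Hence
$\chi_\ell(\alpha)=(-1)^{v_\ell(N\alpha)}$. The primes of $K$ over $\ell$ have
residue field $\BF_{\ell^2}$, and $\pi$ reduces into $\BF_\ell$ at such a prime
exactly when the prime divides $\pi-\pib$. So $f$ has a root modulo $\ell$ if
and only if $\ell\mid\delta$.

If $\ell\nmid\delta$, the irreducible factors of $f$ modulo $\ell$ are
quadratic, and stable lattices have even relative length. The claim follows
from~\eqref{E:Pfaffian} with $\Lambda'=\calO_0[\pi]u_0$, for which
$\pf(1,\Lambda')=v_\ell(N\gamma)$.

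Suppose that $\ell\mid\delta$ and that $e$ is not extremal. Let $\calO$ be the
maximal order of $K_\ell$, and choose a maximal ideal $\frakp$ of $\calO_0$
with $\pi\in\BZ+\frakp\calO$. The lattices $\calO u_0$ and
$(\calO_0+\frakp\calO)u_0$ are stable, are free over $\calO_0$, and have
relative length~$1$. If $\ell$ is split or $e\le1$, each of them has type
$(1,\ell^e)$ for a suitable $\alpha$, and by~\eqref{E:Pfaffian} the two signs
differ. If $\ell$ is ramified and $2\le e\le2k$, then (I) gives type
$(1,\ell^e)$ with $v_\ell(Nz)=e$, while (II), applied with $z=\ell^j\varpi$ or
$z=\ell^j(1+\varpi)$, gives it with $v_\ell(Nz)=e-1$. Again the signs differ.

Finally, let $e$ be extremal and let $(\alpha,\Lambda)$ have type $(1,\ell^e)$.
Write $\Lambda$ as an orthogonal sum of planes $\Lambda_1$ and $\Lambda_2$
whose Pfaffians have valuations $0$ and $e$. A self-adjoint operator on a
symplectic plane is a scalar, so there is an $s\in\BZ_\ell$ with
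$(\beta-s)\Lambda_1\subseteq\Lambda_2$. Let $u_1,u_2$ be a basis of
$\Lambda_1$. From $(\beta-s)^2=-h'(s)(\beta-s)-h(s)$ we find that
$$\langle\alpha(\beta-s)u_1,(\beta-s)u_2\rangle
=-h(s)\langle\alpha u_1,u_2\rangle.$$
Since $v_\ell(h(s))\le2k+1=e$, we must have $(\beta-s)\Lambda_1=\Lambda_2$.
Thus $u_1,u_2$ is a basis of $\Lambda$ over $\calO_k$, and so the norm of
$\ell^k\alpha[u_1,u_2]$ has valuation $e$. It remains to show that
$\chi_\ell([u_1,u_2])=\chi_\ell(\gamma)$.

Let $(m_{ij})\in M_2(\calO_k)$ be the matrix of $\pi$ in this basis, and let
$\nu$ be the valuation on the field $K_\ell$ with $\nu(\ell)=2$. The elements
$[u_1,\pi u_1]=m_{21}[u_1,u_2]$ and $[u_2,\pi u_2]=-m_{12}[u_1,u_2]$ both equal
$\gamma$ up to norms. If our claim were false, $\nu(m_{12})$ and $\nu(m_{21})$
would both be odd. An element of $\calO_k$ of odd valuation has valuation at
least $2k+1$, so the identity $(\pi-m_{11})(\pib-m_{11})=-m_{12}m_{21}$ would
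give $\nu(\pi-m_{11})\ge2k+1$. Hence $\nu(\pi-c)\ge2k+1\ge3$ for some
$c\in\BZ_\ell$. Applying the automorphism $\sigma$ of
Lemma~\ref{L:Biquadratic}, and using that $\pi$ is a unit, we would get
$\nu(1-\zeta)\ge3$. But $\nu(1-\zeta)\le\nu(\ell)=2$ for every root of unity
$\zeta\ne1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lattices in Dieudonn\'e modules}
\label{S:Dieudonne}

We turn to the prime $p$, beginning with the easy cases.

\begin{lemma}
\label{L:Ordinary}
Suppose the Weil polynomial of $\calA$ is irreducible. If $\calA$ is ordinary,
of any dimension, then $\chi_p$ is trivial, and $S_p(e)$ is nonempty if and
only if $h$ has a root modulo $p^e$. If $\calA$ consists of surfaces of
$p$-rank $1$, then $p$ splits in $K^+$ and every $S_p(e)$ is nonempty.
\end{lemma}

\begin{proof}
In the ordinary case every prime of $K^+$ over $p$ splits in $K$. The
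$p$-divisible group of a variety in $\calA$ is the product of an \'etale and a
multiplicative part. The \'etale part and the dual of the multiplicative part
are given by Frobenius-stable $\BZ_p$-lattices in a free $K_p^+$-module of
rank~$1$, and they can be chosen independently. Frobenius acts there as the unit
root of $x^2-\beta x+q$, which generates the ring $\BZ_p[\beta]$. So $S_p(e)$ is
nonempty exactly when there are $\BZ_p[\beta]$-lattices $I\subseteq I'$ with
$I'/I\cong\BZ/p^e$. If there are, $\beta$ acts on $I'/I$ as a root of $h$.
Conversely, given a root $s$ modulo $p^e$, take $I'=\BZ_p[\beta]$ and
$I=(p^e,\beta-s)$.

For $p$-rank $1$ we have $p\nmid a$ and $p\mid b$, so
$\BZ_p[\beta]\cong\BZ_p^2$. Then $T_p$ is an orthogonal sum of two planes, and
$\alpha$ scales the forms on them independently.
\end{proof}

For the rest of the section $\calA$ is a simple supersingular class of
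surfaces. These classes are listed in~\cite[Thm.~2.9]{mn}. We reproduce the
list, together with the fields $K$, in Table~\ref{Table:SS}. We call $\calA$
\emph{residual} if $\calA=\calA_{(0,-q)}$, $q$ is a square, and $p\in\{2,3\}$.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l|}
\hline
$(a,b)$ & Conditions on $p$, $q$ & $K$\\
\hline\hline
$(0,0)$ & $q$ nonsquare, $p\ne2$ & $\BQ(\zeta_4,\sqrt{2p})$\\
$(0,q)$ & $q$ nonsquare & $\BQ(\zeta_3,\sqrt p)$\\
$(0,-q)$ & $q$ nonsquare, $p\ne3$ & $\BQ(\zeta_3,\sqrt{-p})$\\
$(\pm\sqrt{2q},q)$ & $q$ nonsquare, $p=2$ & $\BQ(\zeta_{12})$\\
$(\pm\sqrt{5q},3q)$ & $q$ nonsquare, $p=5$ & $\BQ(\zeta_5)$\\
$(0,0)$ & $q$ square, $p\not\equiv1\bmod8$ & $\BQ(\zeta_8)$\\
$(0,-q)$ & $q$ square, $p\not\equiv1\bmod12$ & $\BQ(\zeta_{12})$\\
$(\pm\sqrt q,q)$ & $q$ square, $p\not\equiv1\bmod5$ & $\BQ(\zeta_5)$\\
\hline
$(0,-2q)$ & $q$ nonsquare & $\BQ(\sqrt p)$\\
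$(0,2q)$ & $q$ square, $p\equiv1\bmod4$ & $\BQ(\zeta_4)$\\
$(\pm2\sqrt q,3q)$ & $q$ square, $p\equiv1\bmod3$ & $\BQ(\zeta_3)$\\
\hline
\end{tabular}
\end{center}
\vspace{1ex}
\caption{The simple supersingular classes $\calA_{(a,b)}$. Here $\zeta_m$ is a
primitive $m$th root of unity. The Weil polynomial is reducible only in the
last three rows.}
\label{Table:SS}
\end{table}

A stable lattice $M\subset U_p$ is \emph{superspecial} if $FM=VM$, or
equivalently $F^2M=pM$. In that case every $W$-lattice between $FM$ and $M$ is
stable. If $M$ is stable but not superspecial, then $\Mt=F^{-1}(FM+VM)$ is
superspecial and contains $M$ with colength~$1$; this is Oort's theorem that a
supersingular surface of $a$-number $1$ has a superspecial quotient by its
subgroup $\alpha_p$~\cite{oort}. When $p$ ramifies in $K^+$, we let $\varpi$ be
a uniformizer of $K_p^+$.

Let $M$ be superspecial and write $q=p^m$, so that $\pi M=\pib M=F^mM$. If $m$
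is even, then $M$ is preserved by the root of unity $\pi/\sqrt q$, and hence by
the ring of integers $\calO_K$. If $m$ is odd, put $\pi_1=\pi/p^{(m-1)/2}$, so
that $\pi_1M=\pib_1M=FM$. In the first five rows of the table $\pi_1+\pib_1$ is
a root of
$$x^2-2p,\qquad x^2-p,\qquad x^2-3p,\qquad x^2\pm2x-2,\qquad x^2\pm5x+5,$$
respectively, and for $(0,-2q)$ we have $\pi_1^2=p$. All these polynomials are
Eisenstein at $p$. So $p$ ramifies in $K^+$, and some uniformizer maps $M$ into
$FM$. By comparing colengths we find that
\begin{equation}
\label{E:odd}
\varpi M=FM\quad\text{if $M$ is superspecial and $q$ is not a square.}
\end{equation}
In both cases $M$ is preserved by the maximal order $\calO_p^+$ of $K_p^+$.

If $q$ is a square and $p$ is totally ramified in $K$, then $M$ has rank $1$
over the discrete valuation ring $W\otimes\calO_K$, and again $\varpi M=FM$.
The only other classes for which $p$ ramifies in $K^+$ are the residual ones.
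For these, $W\otimes\calO_K$ is a product of two discrete valuation rings with
uniformizer $\varpi$, and $F$ interchanges the corresponding summands of $U_p$.
The superspecial lattices are then the lattices $M_1\oplus M_2$ over this ring
that satisfy
\begin{equation}
\label{E:residual}
FM_1=\varpi^cM_2,\qquad FM_2=\varpi^{2-c}M_1,\qquad c\in\{0,1,2\}.
\end{equation}
Each value of $c$ occurs, and $FM=\varpi M$ exactly when $c=1$. The relative
length of two such lattices has the same parity as the difference of their
invariants~$c$.

\begin{lemma}
\label{L:Bound}
Suppose $K^+$ has only one prime over $p$. Let $M$ be a stable lattice of type
$(1,p^e)$ with $e\ge2$, for a form $\langle\alpha u,u'\rangle$ with
$\alpha\in(K_p^+)^\times$. Then $\calA$ is residual, $e=2$, and $M$ has
colength $1$ in a superspecial lattice whose invariant $c$ is even.
\end{lemma}

\begin{proof}
Let $P$ be a superspecial lattice, of type $(p^i,p^j)$ with $i\le j$. We claim
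that $j-i\le1$. We claim further that if $(i,j)=(0,1)$ then $pP^\vee=FP$,
unless $\calA$ is residual and $P$ has even invariant.

Suppose $p$ ramifies in $K^+$. Then $P$ is free of rank $2$ over the discrete
valuation ring $W\otimes\calO_p^+$, and the form comes from an alternating form
over this ring. So $P^\vee$ is $P$ times a power of $\varpi$. Hence $j-i\le1$,
and $pP^\vee=\varpi P$ if $(i,j)=(0,1)$. The claim follows from the discussion
above.

Suppose $K^+$ is quadratic and $p$ is inert. Then $q$ is a square, and $P$ is
an orthogonal sum of two eigenplanes $P_1$ and $P_2$ for $\calO_p^+$, which $F$
maps into one another. Let $i_1$ and $i_2$ be the valuations of their
Pfaffians. Since $F$ raises the valuation of the pairing by $1$, we have
\begin{equation}
\label{E:inert}
i_1+1=i_2+\len(P_2,FP_1),
\end{equation}
and the last term is $0$, $1$, or $2$. Thus $|i_1-i_2|\le1$. If
$(i_1,i_2)=(0,1)$ then $FP_1=P_2$, and $FP=pP_1\oplus P_2=pP^\vee$.

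Suppose $K^+=\BQ$. Then $p$ splits in $K$, so $P$ is a sum of two isotropic
supersingular Dieudonn\'e modules $P_1$ and $P_2$ of rank $2$. The only stable
lattices in $P_i\otimes\BQ$ are the $F^nP_i$. Hence $P^\vee=F^{-n}P$, where $n$
is the valuation of the determinant of the pairing between $P_1$ and $P_2$.
This proves the claim.

By the claim, $M$ is not superspecial. Take $P=\Mt$. Then $i\le0$ and
$i+j=e-1$, so $j-i\le1$ forces $e=2$ and $(i,j)=(0,1)$. We have $M=FP+Wu$ for
some $u\in P$. If $FP$ were equal to $pP^\vee$, the form would be divisible by
$p$ on $M$, which it is not.
\end{proof}

\begin{lemma}
\label{L:Supersingular}
Suppose $f$ is irreducible.
\begin{itemize}
\item[{\rm (1)}] If $e\le1$, or if $p$ splits in $K^+$, then $S_p(e)$ is
nonempty. If moreover $K$ is biquadratic and $\chi_p$ is nontrivial, then
$S_p(e)=\{\pm1\}$.
\item[{\rm (2)}] If $\calA$ is residual then $S_p(2)$ is nonempty. It equals
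$\{1\}$ if $T_p$ is superspecial with $c=1$ and $p\nmid\deg\lambda_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be a superspecial lattice. If $p$ splits in $K^+$, then $P$ is an
orthogonal sum of stable planes $P_1$ and $P_2$, on which $\alpha$ scales the
form independently, so every $e$ occurs. The primes of $K^+$ over $p$ are inert
in $K$ by Table~\ref{Table:SS}, so replacing $P_1$ with $FP_1$ changes the sign.

If $p$ is inert in $K^+$, write $P=P_1\oplus P_2$ as in the preceding proof.
The lattice remains stable if we replace $P_2$ with any $W$-lattice between
$FP_1$ and $p^{-1}FP_1$. By~\eqref{E:inert}, after scaling the form we obtain
both $e=0$ and $e=1$. Here $p$ is unramified in $K$, so $\chi_p$ is trivial if
$K$ is biquadratic.

If $p$ ramifies in $K^+$, choose $P$ with $FP=\varpi P$, and choose $P'$
strictly between $FP$ and $P$. Both lattices are stable and are free over
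$W\otimes\calO_p^+$. For $e\le1$, each of them therefore has type $(1,p^e)$ for
all $\alpha$ of a certain valuation, and by~\eqref{E:Pfaffian} the two
valuations differ by $1$. So $S_p(e)$ is the whole image of $\chi_p$. This
proves (1).

For (2), take $P$ as in~\eqref{E:residual} with $c=0$, and choose $\alpha$ so
that $P$ has type $(1,p)$. The radical of the form on $P/pP$ is $\varpi P/pP$.
The lattice $FP+\varpi P$ has colength $1$ in $P$; let $M$ be any other lattice
of colength $1$ that contains $FP$. Then $M$ is stable and $M+\varpi P=P$, so
the form on $M$ is not divisible by $p$. Hence $M$ has type $(1,p^2)$. Under
the stated hypotheses on $T_p$, Lemma~\ref{L:Bound} shows that $\len(T_p,M)$ is
even for every pair $(\alpha,M)$ of this type. Then $v_p(N\alpha)$ is even
by~\eqref{E:Pfaffian}, and $\chi_p(\alpha)=1$ because $K/K^+$ is unramified.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
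\section{Twists of the square of an elliptic curve}
\label{S:Twists}

In this section we prove Theorem~\ref{T:Main}. Condition (a) is equivalent to
$h$ having a root modulo $d$. Note also that $f$ always has a root modulo $p$,
and that in the cases covered by Lemma~\ref{L:Supersingular} the polynomial $h$
has a root modulo $p^e$. Lemmas~\ref{L:Existence}, \ref{L:Ordinary},
\ref{L:Bound}, and~\ref{L:Supersingular} therefore show that the sets
$S_\ell(v_\ell(d))$ are all nonempty if and only if (a), (b), and the following
weak form of (c) hold:
\begin{itemize}
\item[(c$'$)] If $\calA$ is supersingular, $p^2\mid d$, and $p$ does not split
in $K^+$, then $\calA$ is residual and $v_p(d)=2$.
\end{itemize}
We assume (a), (b), and (c$'$) from now on. To decide whether the signs can be
chosen with product $1$, we need an explicit pair $(A_0,\lambda_0)$.

Let $r\in\{3,4\}$, and let $E$ be an elliptic curve over $\fq$ whose Frobenius
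$\pi_E$ has trace $t$ and generates an imaginary quadratic field $L$ of
discriminant $D$ prime to $r$. By~\cite[Thm.~3.13]{waterhouse} we may assume
that $\End E$ is the maximal order $\calO_L$. Let $A_0$ be the twist of
$E\times E=E\otimes\BZ[\zeta_r]$ by the automorphism $\zeta_r$. Its Frobenius
is $\zeta_r\pi_E$, so it lies in $\calA_{(t,t^2-q)}$ if $r=3$ and in
$\calA_{(0,t^2-2q)}$ if $r=4$. The positive definite $\zeta_r$-invariant forms
on $\BZ[\zeta_r]$ with Gram matrices
$$\left[\begin{matrix}2&1\\1&2\end{matrix}\right]\quad(r=3),\qquad
\left[\begin{matrix}1&0\\0&1\end{matrix}\right]\quad(r=4)$$
give a polarization $\lambda_0$ of $A_0$ of type $(1,d_0)$, where $d_0=3$ or
$d_0=1$, respectively. For $r=3$ this is the polarized surface
of~\cite[\S4]{HMNR}, which goes back to~\cite{Texel}. If our class $\calA$
contains such an $A_0$, we call it an \emph{$r$-twist class}.

For an $r$-twist class we have $K=L(\zeta_r)$. The extension $K/K^+$ is
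unramified at all finite primes, and $\calO_K=\calO_L[\zeta_r]$ acts on $A_0$.
We have $\Delta=r(4q-t^2)$ and $\delta=w^2$, where $w=|t^2-q|$ if $r=3$ and
$w=t^2$ if $r=4$. Let $\eta$ be the completely multiplicative function with
$\eta(\ell)=1$ if $\ell$ splits in $L$ or in $\BQ(\zeta_r)$, and
$\eta(\ell)=-1$ otherwise. Thus $\eta(\ell)=1$ exactly when $\chi_\ell$ is
trivial.

\begin{lemma}
\label{L:TwistSigns}
Let $\calA$ be an $r$-twist class, let $\ell\ne p$, and suppose $S_\ell(e)$ is
nonempty. If $\eta(\ell)=-1$, $\ell\mid w$, and $e$ is not extremal, then
$S_\ell(e)=\{\pm1\}$. Otherwise $S_\ell(e)=\{\eta(\ell)^{e+v_\ell(d_0w)}\}$.
\end{lemma}

\begin{proof}
We may assume that $\eta(\ell)=-1$. Take $u_0$ to be a generator of $T_\ell$
over $\calO_K\otimes\BZ_\ell$. The order $\calO_0[\pi]$ has discriminant
$(\pi-\pib)^2$ over $\calO_0$, and $K/K^+$ is unramified, so $\calO_0[\pi]u_0$
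has colength $v_\ell(w)$ in $T_\ell$. By~\eqref{E:Pfaffian} we have
$v_\ell(N\gamma)=v_\ell(d_0w)$. Now apply Lemma~\ref{L:Unramified}.
\end{proof}

\begin{lemma}
\label{L:Table}
Let $\calA$ be an $r$-twist class, and suppose that $\calA$ is ordinary or that
$p\equiv1\bmod r$. Then $\calA$ fails to admit type $(1,d)$ if and only if
$\calA$ is $r$-special and a row of Table~{\rm\ref{Table:Obstructed}} applies.
\end{lemma}

\begin{proof}
We use the notation of~\eqref{E:invariants}. Our hypothesis gives $\eta(p)=1$,
so the sign at $p$ is $1$. In the ordinary case $p\nmid w$.

Let $\ell$ be a prime divisor of $w$ other than $\ell_0$ and $p$. Then
$\ell\nmid\Delta$, so no exponent is extremal at $\ell$. If $r=4$ then
$t^2-4q\equiv-4q\bmod\ell$, so $\eta(\ell)=1$ exactly when $\ell\equiv1\bmod4$
or $(\frac q\ell)=-1$. If $r=3$ then $t^2-4q\equiv-3t^2\bmod4\ell$, so
$\eta(\ell)=1$ exactly when $\ell\equiv1\bmod3$. Therefore, if $\calA$ is not
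$r$-special, both signs are available at some prime and $\calA$ admits type
$(1,d)$. Assume that $\calA$ is $r$-special. Then the sign at each
$\ell\ne\ell_0$ is unique and equals $\eta(\ell)^{v_\ell(d)}$, and the product
of these signs is $\eta(d')$.

We claim that $\eta(d')\equiv d'\bmod r$. Otherwise some prime $\ell\ne\ell_0$
with $v_\ell(d)$ odd is inert in $\BQ(\zeta_r)$ and split in $L$, and hence
inert in $K^+$. By (a), it divides $4q-t^2$. We cannot have $\ell=p$, since
then $\calA$ would be supersingular with $p\not\equiv1\bmod r$. So $x^2-tx+q$
has a nonzero double root $c\in\BF_\ell$, and the roots of $f$ modulo $\ell$
are $c\zeta_r^{\pm1}$. These do not lie in $\BF_\ell$, contradicting (b).

It remains to consider $\ell_0$, where $\eta(\ell_0)=\kappa$. If $\kappa=1$ the
sign is $1$, and we get the first row of the table. Suppose $\kappa=-1$, so that
$\ell_0\ne p$. The field $K^+$ has discriminant $r|D|$, so $\ell_0$ is ramified
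and $n=2k$. Also, $\ell_0\mid w$ if and only if $n>0$. If $n=0$, the unique
sign is $(-1)^{e+1}$ for $r=3$ and $(-1)^e$ for $r=4$, and we get the second
row. If $n>0$, both signs occur unless $e=n+1$. Moreover $v_{\ell_0}(d_0w)$ is
even: this is clear for $r=4$, and for $r=3$ the integer $t^2-q=(t^2-4q)+3q$
has $3$-adic valuation~$1$. So for $e=n+1$ the unique sign is $-1$, and we get
the third row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
We use the following part of~\cite[Thm.~4.1]{waterhouse}. There is an elliptic
curve over $\fq$ with trace $t$ if $p\nmid t$ and $t^2<4q$; with trace $0$ if
$q$ is a nonsquare or $p\not\equiv1\bmod4$; and with trace $\sqrt q$ if $q$ is
a square and $p\not\equiv1\bmod3$.

Suppose first that $\calA$ is residual and that $d=p^2d''$ with $p\nmid d''$.
If $p=2$ then $\calA$ is a $3$-twist class with $t=0$, and if $p=3$ it is a
$4$-twist class with $t=\sqrt q$. In both cases $w=q$ and $p\nmid d_0$. The two
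summands in~\eqref{E:residual} are the eigenspaces of $\zeta_r$, and both
eigenvalues occur in $T_p/FT_p$ because $A_0$ is geometrically
$E\otimes\BZ[\zeta_r]$. So $T_p$ has $c=1$. By Lemmas~\ref{L:Supersingular}
and~\ref{L:TwistSigns}, the class admits type $(1,d)$ if and only if
$\eta(d_0d'')=1$. Here $\eta(\ell)=-1$ exactly when $\ell\le3$ or
$\ell\equiv11\bmod12$, and by (a) every prime divisor $\ell>3$ of $d''$ is
congruent to $\pm1$ modulo $12$. The condition is therefore $d''\equiv3\bmod4$
if $p=2$ and $d''\equiv1\bmod3$ if $p=3$, which is (c). Condition (d) holds
automatically: a residual class is $r$-special only when $p\mid r$, and then
$\kappa=-1$ and $n\ge2$, so it is obstructed only when $v_p(d)\ge3$.

In all other cases (c$'$) implies (c). By Lemma~\ref{L:Table}, it is enough to
show that the hypotheses of that lemma hold if $(\calA,d)$ is obstructed (with
the same $r$), and also if $\calA$ does not admit type $(1,d)$.

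Suppose $(\calA,d)$ is obstructed. Then $\kappa\ne0$, so $D$ is prime to $r$.
If $p\nmid t$, then $\calA$ is an ordinary $r$-twist class. If $p\mid t$, then
$\calA$ is supersingular, and Table~\ref{Table:SS} and the definition of a
special class show that $\calA=\calA_{(0,-q)}$ with $p\equiv1\bmod r$ or
$p\mid r$. In the latter case $\calA$ is residual and $v_p(d)\ge3$, contrary
to~(c$'$). In the former case the required elliptic curve exists, because
$p\not\equiv1\bmod12$ when $q$ is a square.

Now suppose that $\calA$ does not admit type $(1,d)$, so that each
$S_\ell(v_\ell(d))$ has just one element. By Lemmas~\ref{L:Nonsquare}
and~\ref{L:Biquadratic}, the field $K$ is biquadratic and $\calA$ is ordinary
or supersingular. By Lemmas~\ref{L:Existence}, \ref{L:Ordinary},
and~\ref{L:Supersingular}, the character $\chi_p$ is trivial and $K/K^+$ is
unramified at all finite primes. In Table~\ref{Table:SS} this leaves only
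$\calA_{(0,-q)}$, either with $p\equiv1\bmod3$, or with $q$ a square and
$p\equiv1\bmod4$. As we have just seen, these are $3$-twist and $4$-twist
classes, respectively.

If $\calA$ is ordinary, so that $p\nmid b$, we go through the cases of
Lemma~\ref{L:Biquadratic}.
\begin{itemize}
\item If $\zeta$ has order $6$, then $3\mid a$ and $p\ne3$, so
$\Delta=4q-a^2/3$ is prime to $3$. Since $\zeta_3\in K$, the extension $K/K^+$
is ramified over $3$.
\item If $\zeta$ has order $4$, then $a$ is even and $q$ is odd. The imaginary
quadratic subfields are $\BQ(\zeta_4)$ and $\BQ(\sqrt{a^2/4-2q})$, and $2$
ramifies in both.
\item If $\zeta$ has order $3$, then $(a,b)=(t,t^2-q)$ with $t=a$.
\item If $\zeta=-1$, then $a=0$. Put $m_\pm=2q\pm b$. The imaginary quadratic
subfields are $\BQ(\sqrt{-m_+})$ and $\BQ(\sqrt{-m_+m_-})$. No odd prime divides
both $m_+$ and $m_-$, and no prime ramifies in both fields, so $m_+$ has the
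form $t^2$ or $2t^2$. In the second case $q$ is odd, and the fields
$\BQ(\sqrt{-2})$ and $\BQ(\sqrt{t^2-2q})$ are both ramified at $2$. Hence
$(a,b)=(0,t^2-2q)$.
\end{itemize}
So only the last two cases occur, with $r=3$ and $r=4$. In both we have
$p\nmid t$, and $t^2<4q$ because $\Delta>0$, and $D$ is prime to $r$ because
$K/K^+$ is unramified. Thus $\calA$ is an $r$-twist class.
\end{proof}

\begin{remark}
For $d=2$, Theorem~\ref{T:Main} differs in one family from Main Theorem~3 in
the arXiv version of~\cite{BGM}, where $\calA_{(0,-q)}$, with $q$ an odd power
of $2$, is listed as having no polarization of degree $4$. One can see directly
that it has one. The class contains a principally polarized
surface~\cite[Thm.~2]{HMNR}, this surface is the target of an isogeny with
kernel $\alpha_2$, and the pullback of the polarization has degree~$4$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
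\section{Reducible Weil polynomials}
\label{S:Reducible}

We now prove Theorem~\ref{T:Reducible}. A product of two elliptic curves has a
product polarization of every type, so we need only consider the last three
rows of Table~\ref{Table:SS}. For these classes Lemma~\ref{L:Bound}, applied
with $\lambda_0$ equal to a given polarization of type $(1,d)$, shows that
$p^2\nmid d$.

Suppose $f=(x^2-q)^2$. Then $\pi$ is self-adjoint, so by Lemma~\ref{L:Scalar}
it is necessary that $q$, and hence $p$, be a square modulo the prime-to-$p$
part of $d$. Together with $p^2\nmid d$, this says that $p$ is a square
modulo~$d$. Conversely, assume that it is. A superspecial lattice in $U_p$ is
free over $W\otimes\calO_p^+$, so there is a totally positive $\alpha\in K$ for
which it has type $(1,p^{v_p(d)})$. For $\ell\ne p$, write
$\langle\alpha u,u'\rangle=\tau([u,u'])$, where $\tau$ is the coefficient of
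$\pi$ in the basis $1,\pi$ and where $[\ ,\ ]$ is $K_\ell$-bilinear and
alternating. Choose a $K_\ell$-basis of $U_\ell$ with $[u_1,u_2]=1$, put
$e=v_\ell(d)$, and choose $s$ with $s^2\equiv q\bmod\ell^e$. If $I$ is the
ideal $(\ell^e,\pi-s)$ of $\BZ_\ell[\pi]$, then $Iu_1+\BZ_\ell[\pi]u_2$ is a
stable lattice of type $(1,\ell^e)$. For almost all $\ell$ we can use $T_\ell$
instead, and so $\calA$ admits type $(1,d)$.

In the two remaining rows $K$ is imaginary quadratic. Suppose $p^2\nmid d$, and
choose $A_0$ so that $T_p$ is superspecial; then $\calO_K$ acts on $A_0$. The
lattice $\NS(A_0)$ of symmetric homomorphisms from $A_0$ to its dual has rank
$4$, and half the self-intersection is an integral quadratic form $Q$ on it of
signature $(1,3)$. By Tate's theorem~\cite{tate,WM}, the module
$\NS(A_0)\otimes\BZ_\ell$ consists of the alternating forms on $T_\ell$ that
are compatible with Frobenius, and on it $Q$ is a unit multiple of the
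Pfaffian.

For $\ell\ne p$, write $T_\ell$ as a sum of two free modules of rank $1$ over
$\calO_K\otimes\BZ_\ell$. Frobenius has determinant $q$ on each, so we may
prescribe an alternating form on each summand freely. Hence $Q$ represents $d$
primitively over $\BZ_\ell$. At $p$ we have $T_p=P_1\oplus P_2$ as in the proof
of Lemma~\ref{L:Bound}, and the compatible forms correspond to the
homomorphisms from $P_1$ to the dual of $P_2$. The ring $\End P_1$ is the
maximal order of the quaternion division algebra over $\BQ_p$, and the lattices
$F^nP_1$ are all isomorphic, so the dual of $P_2$ is isomorphic to $P_1$. Thus
$Q$ is a unit multiple of the reduced norm on this order, and it primitively
represents every element of $\BZ_p$ of valuation at most $1$.

If a nondegenerate indefinite integral form in at least four variables
represents a nonzero integer over every $\BZ_\ell$, then it does so over $\BZ$,
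and the representation can be chosen to approximate given ones at finitely many
primes~\cite[Ch.~9, Thm.~1.5]{cassels}. Approximating at the primes dividing
$d$, we obtain a primitive $\lambda\in\NS(A_0)$ with $Q(\lambda)=d$. One of
$\pm\lambda$ is a polarization, and its type is $(1,d)$. This proves
Theorem~\ref{T:Reducible}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Varieties of higher dimension}
\label{S:Higher}

In this section we prove Theorem~\ref{T:Higher}. By Lemma~\ref{L:Nonsquare} we
need only decide when $S_\ell(e)$ is nonempty. That lemma also shows that
$K/K^+$ is ramified at a finite prime, and so $\calA$ contains a principally
polarized variety by~\cite[Thm.~1.1]{JAG}. Thus every $S_\ell(0)$ is nonempty,
and we may assume that $e\ge1$. If $\ell=p$ and $\calA$ is ordinary, then
condition (a) is automatic and Lemma~\ref{L:Ordinary} gives the result. So we
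assume that $\ell\ne p$ or $q=p$. In either case $U_\ell$ is free of rank $1$
over $K_\ell$, and the stable lattices are its $\BZ_\ell[\pi,\pib]$-lattices.

The ring $\BZ_\ell[\beta]$ is a product of monogenic local rings $R$, and every
stable lattice splits orthogonally in the same way. Each $R$ is self-dual for
the linear form $\tau$ that extracts the top coefficient in the power basis. As
in construction (I), the corresponding summand of $U_\ell$ therefore contains a
stable lattice $Ru_0+R\pi u_0$ that is unimodular for a suitable $\alpha$. On
the other hand, if $\Lambda$ has type $(1,\dots,1,\ell^e)$, then $\beta$ acts on
$\Lambda^\vee/\Lambda$ as a root $s$ of $h$ modulo $\ell^e$
(Lemma~\ref{L:Scalar}), and only the summand belonging to $h_s$ fails to be
unimodular. We may thus confine ourselves to the summand of a single ring
$R=\BZ_\ell[x]/(h_s)$. Put $n=\deg h_s$, and note that
$v_\ell(h_s(s))=v_\ell(h(s))$.

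Suppose first that $x^2-sx+q$ has a root modulo $\ell$. We have just seen that
a root of $h$ modulo $\ell^e$ is necessary, and we can move it so that
$h(s)\ne0$. Conversely, let $v_\ell(h(s))=e+j$. Multiplying the unimodular form
on $Ru_0+R\pi u_0$ by $\beta-s$ gives a stable lattice $\Lambda$ of type
$(1,\dots,1,\ell^{e+j})$. On $\Lambda^\vee/\Lambda$ we have $\beta=s$, so $\pi$
has an eigenvector of order $\ell$ there. Adjoining it to $\Lambda$ gives a
stable lattice of type $(1,\dots,1,\ell^{e+j-1})$, and after $j$ such steps we
are done.

Now suppose that $x^2-sx+q$ is irreducible modulo $\ell$. Then
$R[\pi]=R\otimes Z$, where $Z$ is the unramified quadratic extension of
$\BZ_\ell$. Choose $\iota\in Z^\times$ with $\overline\iota=-\iota$, and write
our alternating forms as $\Tr(\iota\cdot(u,u'))$ with $(\ ,\ )$ Hermitian. The
question becomes whether there is a Hermitian $Z$-lattice of rank $n$, with
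elementary divisors $1,\dots,1,\ell^e$, that has a self-adjoint endomorphism
$\beta$ with characteristic polynomial $h_s$. If $n=1$ the answer is yes, and
(b) holds for a suitable $s$ with $j=0$. So let $n\ge2$.

Such a lattice is an orthogonal sum $\Lambda_1\oplus Zu$ with $\Lambda_1$
unimodular and $(u,u)=\ell^e$. Its self-adjoint endomorphisms are those of the
form
\begin{equation}
\label{E:block}
\beta u=su+\ell^ec,\qquad \beta z=\beta_1z+(z,c)u\quad(z\in\Lambda_1),
\end{equation}
where $s\in\BZ_\ell$, $c\in\Lambda_1$, and $\beta_1$ is self-adjoint on
$\Lambda_1$. Let $h_1$ be the characteristic polynomial of $\beta_1$, and let
$y=h_1(x)\cdot((x-\beta_1)^{-1}c,c)\in\BZ_\ell[x]$. Then $\beta$ has
characteristic polynomial $h_s$ if and only if
\begin{equation}
\label{E:division}
h_s=(x-s)h_1-\ell^ey,
\end{equation}
and this identity implies that
\begin{equation}
\label{E:resultant}
\Res(h_s,y)=\pm\,y(s)\Res(h_1,y).
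\end{equation}
The Gram determinant of $c,\beta_1c,\dots,\beta_1^{n-2}c$ is the Hankel
determinant of the expansion of $y/h_1$ at infinity, which is
$\pm\Res(h_1,y)$.

Suppose the lattice exists. Every vector close to $u$ also spans an orthogonal
summand with unimodular complement. So we may assume that $u$ is a cyclic
vector for $\beta$ in the ambient vector space, and that $s=(\beta u,u)/(u,u)$
is not a root of $h$. Then $c$ is a cyclic vector for $\beta_1$, so the Gram
determinant is nonzero. It has even valuation because $\Lambda_1$ is
unimodular. Now \eqref{E:division} and~\eqref{E:resultant} give condition (b).

Conversely, let $s$ and $y$ be as in (b). Reducing $y$ modulo $h_s$ changes
neither the resultant nor $v_\ell(y(s))$, so we may assume that $\deg y<n$.
After multiplying $y$ by a unit we have $\ell^ey(s)=-h_s(s)$. Then
\eqref{E:division} defines a monic $h_1\in\BZ_\ell[x]$ of degree $n-1$, and
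$\Res(h_1,y)$ has finite even valuation by~\eqref{E:resultant}. Replacing
$(y,s)$ with $(y-mh_1,s+\ell^em)$ for a suitable $m\in\BZ_\ell$ preserves both
\eqref{E:division} and this resultant, and makes $\deg y\le n-2$.

Give $\Lambda_0=Z[x]/(h_1)$ the Hermitian form for which $(z,z')$ is the
coefficient of $x^{n-2}$ in $yz\overline{z'}\bmod h_1$. Let $\beta_1$ be
multiplication by $x$, and let $c=1$. These data give back $h_1$ and $y$, and
the determinant of $\Lambda_0$ has even valuation. Let $\Lambda_1$ be maximal
among the integral $\beta_1$-stable lattices that contain $\Lambda_0$. The
module $\Lambda_1^\vee/\Lambda_1$ has even length over $Z$, and it has no
nonzero isotropic $\beta_1$-stable submodule. Its simple $\beta_1$-stable
submodules have length $1$, because $h_1\equiv(x-s)^{n-1}\bmod\ell$, and each
of them is anisotropic and so splits off orthogonally. If the module were
nonzero, it would therefore contain a Hermitian plane over $\BF_{\ell^2}$ on
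which $\beta_1$ is a scalar. Such a plane contains an isotropic line, which is
a contradiction. Hence $\Lambda_1$ is unimodular, and \eqref{E:block} defines
the required endomorphism of $\Lambda_1\oplus Zu$. This proves
Theorem~\ref{T:Higher}.\qed

\end{document}
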